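\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\spec}[3]{\par\smallskip\noindent{\bf #1}\\ {\sl Input:} #2\\ {\sl Output:} #3}

\title{\bf\Large Hitting Topological Minor Models in Planar Graphs\\ in Subexponential Parameterized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\cF$ be a finite set of graphs. In \textsc{$\cF$-TM-Deletion} one has to decide whether at most $k$ vertices of an $n$-vertex graph suffice to meet all subdivisions of members of $\cF$. Golovach, Stamoulis, and Thilikos solved this problem on planar graphs in $2^{\Oh(k)}\cdot n^4$ time. We give, for every $\cF$, a deterministic algorithm for planar graphs that runs in $2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$ time. Under the Exponential Time Hypothesis, the exponent is optimal up to the factor $\log k$.
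\end{abstract}

\section{Introduction}

\subsection{The $\cF$-TM-Deletion problem and its parametric dependence}

We write $H\preceq G$, and call $H$ a \emph{topological minor} of $G$, if some subgraph of $G$ is a subdivision of $H$. For a finite set of graphs $\cF$, a \emph{solution} for $G$ is a set $S\subseteq V(G)$ such that no member of $\cF$ is a topological minor of $G\setminus S$. The \textsc{$\cF$-TM-Deletion} problem asks whether $G$ has a solution of size at most $k$. Let $h$ bound the number of vertices of the graphs in $\cF$. We first review what is known about the dependence of the running time on $k$.

\medskip\noindent(1) {\sl General graphs.} Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi~\cite{FLPSZ} gave an $f(h,k)\cdot n^4$ time algorithm, for a computable function $f$.

\medskip\noindent(2) {\sl Planar graphs.} Golovach, Stamoulis, and Thilikos~\cite[Theorem 1.1]{GST} obtained the running times $2^{\Oh_h(k^2)}\cdot n^2$ and $2^{\Oh_h(k)}\cdot n^4$. To our knowledge, $2^{\Oh_h(k)}$ is the best parametric dependence known for arbitrary $\cF$.

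\medskip\noindent(3) {\sl Families that bound the treewidth.} If $\cF$ contains a subcubic planar graph, then planar yes-instances have treewidth $\Oh_h(\sqrt k)$, and subexponential algorithms follow as in bidimensionality theory~\cite{DFHT}. See~\cite{LPSXZ} for a recent extension beyond minor-free inputs. For every other $\cF$ this argument fails, because arbitrarily large walls are yes-instances already for $k=0$.

\medskip\noindent(4) {\sl Subexponential algorithms beyond bidimensionality.} Contraction decompositions~\cite{BLLSX,MMNT} give $n^{\Oh(\sqrt k)}$ time algorithms for many cut and cycle hitting problems. Turning these into subexponential parameterized algorithms relies on kernelization, and we know of no polynomial kernel for our problem. Pattern covering and pattern-sparse separators~\cite{FLMPPS,Ned,MPP} apply when a solution can be verified within a bounded distance from its vertices. In our problem the verification involves the whole graph, and the subdivisions to be hit may cross a separator anywhere.

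\subsection{Our contribution}

We show that on planar graphs the problem is subexponential for every $\cF$.

\begin{theorem}\label{main}
There is a deterministic algorithm that, given a finite set $\cF$ of graphs on at most $h$ vertices, an integer $k\geq 2$, and an $n$-vertex planar graph $G$, outputs a solution of size at most $k$ or correctly reports that there is none. It runs in
\[2^{\Oh_h(\sqrt k\log k)}\cdot n^{\Oh(1)}\]
time, where the degree of the polynomial does not depend on $h$.
\end{theorem}

The choice $\cF=\{K_2\}$ gives \textsc{Vertex Cover}, which has no $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$ time algorithm on planar graphs unless the Exponential Time Hypothesis fails~\cite{CJ}. So the exponent in Theorem~\ref{main} is optimal up to the factor $\log k$. Also, the problem becomes polynomially solvable for $k=\Oh((\log n/\log\log n)^2)$, whereas \cite{GST} gives this for $k=\Oh(\log n)$. The improvement concerns the dependence on $k$. We have not optimized the polynomial in $n$.

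\subsection{High level description of our algorithm}

\paragraph{Insulated sets.} We refine $G$ to a triangulation $\Gamma$. A set $W\subseteq V(\Gamma)$ is \emph{insulated} from $S$ if removing a constant-radius neighborhood of $W$ leaves all of $S$ in one component. We show that, after a harmless deletion of edges, each connected piece of such a set can be cut off from $S$ by $\Oh_h(1)$ vertices. Hence a cycle of $\Gamma$ that lies in an insulated set, except for $\Oh_h(\sqrt k)$ of its vertices, is as useful as a separator of order $\Oh_h(\sqrt k)$. We call such a cycle \emph{cheap}. The proof uses the model combing theorem of~\cite{GST} and adapts the pumping argument of~\cite[Lemma 4.2]{GST}.

\paragraph{Guessing a cheap cycle.} Without knowing $S$, we list cycles among which one is cheap and splits $S$ evenly. The scheme is Nederlof's~\cite{Ned}: cut a cycle into four arcs and find a chord between two opposite ones, using a flow duality of Fomin et al.~\cite{FLMPPS}. His chords contain few vertices of $S$, and the separators of~\cite{MPP} contain few vertices close to $S$. We need more, since a distant vertex of $S$ may lie in a pocket enclosed by the neighborhood of the chord. Lemma~\ref{chain} locates such pockets with $\Oh_h(\log k)$ bits each.

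\paragraph{Reducing the set of candidates.} The length of this list is proportional to the number of vertices that are still candidates for $S$. A plain recursion would therefore cost $n^{\Oh(\log k)}$. To avoid this, we find a short list of cycles, one of them cheap, that all enclose the same large set of candidates and not too many others. We solve the problem inside each of them and discard the common candidates that are never used. Discarding unused candidates is an idea of~\cite[Lemma 4.1]{GST}. The new part is the construction of the cycles.

\subsection{Organization of the paper}

Section~\ref{prel} contains the preliminaries. Section~\ref{cutting} turns cheap cycles into separators and bounds the number of types of partial solutions. Section~\ref{subr} gives the two subroutines that list cycles. We prove Theorem~\ref{main} in Section~\ref{proof} and discuss open problems in Section~\ref{disc}.

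\section{Definitions and preliminaries}\label{prel}

We fix $h\geq3$. From now on, ``constant'' and $\Oh(\cdot)$ allow a computable dependence on $h$. The exception is that ``polynomial time'' and $n^{\Oh(1)}$ always refer to a degree independent of $h$.

\subsection{Basic concepts on graphs}

Graphs are finite and simple. For a vertex set $X$, we write $N(X)$ and $N[X]$ for its open and closed neighborhoods, and $N^d[X]$ for the set of vertices at distance at most $d$ from $X$. A \emph{separation} of $G$ is a pair $(A_1,A_2)$ with union $V(G)$ and no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is $|A_1\cap A_2|$. An \emph{$A$--$A'$ path} meets $A$ exactly in its first vertex and $A'$ exactly in its last.

Plane graphs are embedded in the sphere $\mathbb S$ and are also viewed as sets of points. The \emph{sides} of a cycle are the two open disks it bounds. Disjoint cycles $C_1,\dots,C_r$ are \emph{nested} if they come with sides $D_1\supseteq\dots\supseteq D_r$. They are \emph{tight} in $G$ if, for each $a\geq2$, no non-trivial path of $G$ has both ends on $C_a$ and otherwise lies in the open annulus between $C_{a-1}$ and $C_a$.

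\paragraph{Walls.} We use $t$-walls, their perimeters, and their layers as in~\cite{GST}, rounding heights up to odd numbers. The $(t-1)/2$ layers are nested cycles, and the first is the perimeter. The \emph{disk} of a wall is the closed disk that is bounded by its perimeter and contains it. For $t'\le t$, a $t$-wall has $\Omega((t/t')^2)$ $t'$-subwalls with pairwise disjoint disks.

\begin{proposition}[\cite{RST,GT}]\label{grid}
Given a planar graph and an integer $t$, one can find in polynomial time a $t$-wall or a tree decomposition of width $\Oh(t)$.
\end{proposition}

\paragraph{Triangulations.} A \emph{triangulation} is a simple plane graph on at least four vertices whose faces are triangles. It is $3$-connected. We call its vertices \emph{nodes}. A \emph{minimal separator} of $\Gamma$ is a set $X$ that is the neighborhood of at least two components of $\Gamma\setminus X$. Every set that separates two connected sets and avoids both contains a minimal separator that separates them. We use the following well-known fact.

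\begin{proposition}\label{minsep}
Every minimal separator $X$ of a triangulation $\Gamma$ induces a cycle, and $\Gamma\setminus X$ has exactly one component on each side of it.
\end{proposition}

A cycle is \emph{balanced} for a function $\nu:V(\Gamma)\to\mathbb R_{\geq0}$ if each of its sides has weight at most $\frac34\nu(V(\Gamma))$.

\begin{lemma}\label{start}
Given a triangulation $\Gamma$ of treewidth at most $w$ and a non-empty set $U\subseteq V(\Gamma)$, one can list in polynomial time $\Oh(|U|)$ cycles of length $\Oh(w)$ such that, for every $\nu$ supported in $U$, one of them is balanced.
\end{lemma}

\begin{proof}
By \cite{ST,DPBF} we can compute a sphere-cut decomposition of width at most $w+1$. This is a subcubic tree whose leaves are the edges of $\Gamma$. For each tree edge, the two corresponding sets of edges are separated by a simple closed curve that meets $\Gamma$ only in nodes, at most $w+1$ of them, and visits each face at most once. If the curve meets at least three nodes, we push its arcs onto edges and get a cycle with the same nodes on each side.

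Assign each $u\in U$ to an incident edge, and list a triangle through that edge. The tree edges induce $\Oh(|U|)$ bipartitions of $U$. For each of them list one corresponding cycle, if there is one. If some leaf receives at least a third of the weight, then its triangle is balanced. Otherwise some tree edge has between one and two thirds of the weight on each side. Both sides then have at least two leaves, so by $3$-connectivity its curve meets at least three nodes. The cycle listed for its bipartition is balanced.
\end{proof}

\subsection{Equivalence and folios}

A \emph{model} of $H$ in $G$ is a subgraph that is a subdivision of $H$. Its \emph{branch vertices} are those that correspond to $V(H)$. For $Z\subseteq V(G)\cap V(G')$ we write $G\equiv_Z G'$ if
\[H\preceq (G\cup G_0)\setminus S\iff H\preceq (G'\cup G_0)\setminus S\]
for every graph $G_0$ that meets $G$ and $G'$ only in $Z$, every $S\subseteq Z$, and every $H$ on at most $h$ vertices. This is an equivalence relation. By the definition, $G\equiv_Z G'$ implies the following.
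\begin{itemize}
\item[(E1)] If $S\subseteq Z$ and $Z'\subseteq Z\setminus S$, then $G\setminus S\equiv_{Z'}G'\setminus S$.
\item[(E2)] If $G_0$ meets $G$ and $G'$ only in $Z$, and $Z'\subseteq Z\cup V(G_0)$, then $G\cup G_0\equiv_{Z'}G'\cup G_0$.
\end{itemize}

Let $x_1,\dots,x_t$ be distinct vertices of $G$, called \emph{roots}. Consider the graphs $J$ that have the vertices $1,\dots,t$ and at most $h$ further, unlabelled, vertices. The \emph{folio} of the rooted graph $G$ is the set of those $J$ that have a model in $G$ in which each $i$ corresponds to $x_i$. For constant $t$ there are $\Oh(1)$ folios, and the folio is computable in $\Oh(n^3)$ time~\cite{GKMW}.

\begin{lemma}\label{folio}
If $G$ and $G'$ have the same folio with respect to an ordered set of roots $Z$, then $G\equiv_ZG'$.
\end{lemma}

\begin{proof}
Let $M$ be a model of $H$ in $(G\cup G_0)\setminus S$. Dissolve the non-branch vertices of $M$ in $V(G)\setminus Z$. The result is a subdivision of $H$, so it is simple. Let $J$ consist of $Z$, the branch vertices in $G$, and the resulting edges that do not come from $G_0$. Then $J$ belongs to the folio of $G$. Replace its model by one in $G'$, and drop the roots outside $M$, which are isolated in $J$. This gives a model of $H$ in $(G'\cup G_0)\setminus S$. The converse is symmetric.
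\end{proof}

\subsection{Combing topological minor models}

A \emph{railed annulus} consists of nested cycles $C_1,\dots,C_r$ and disjoint paths $P_1,\dots,P_q$, the \emph{rails}, in the closed annulus between $C_1$ and $C_r$, such that each $C_a\cap P_i$ is a non-empty path. The following is the case $s=3$ of the model combing theorem \cite[Theorem 2.1]{GST}, which rests on~\cite{GSTcomb}.

\begin{proposition}\label{comb}
There are constants $\lambda<q$ and an odd constant $\rho\geq5$ with the following property. Let $G$ be a graph with a subgraph embedded in a closed disk $\Delta$, where $\Delta$ is bounded by a cycle of $G$ and every edge at a vertex in the interior of $\Delta$ is drawn in $\Delta$. Let $C_1,\dots,C_\rho$ and $P_1,\dots,P_q$ form a railed annulus in $\Delta$. Suppose that a graph $H$ on at most $h$ vertices has a model in $G$ with no branch vertex in the closed annulus between $C_1$ and $C_\rho$. Then $H$ has a model with the same branch vertices that meets the closed annulus spanned by the three middle cycles only in $P_1\cup\dots\cup P_\lambda$.
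\end{proposition}

Let $\tau$ be the number of folios with $\lambda$ roots. For the rest of the paper we fix $\lambda,q,\rho$ and
\[r:=((h+1)\tau+1)\rho,\qquad d:=4r.\]

\subsection{Triangulating and peeling a plane graph}

Let $G$ be a plane graph on at least two vertices (smaller instances are always solved by inspection). Add edges between components until the graph is connected, and take the barycentric subdivision twice. We obtain a triangulation $\Gamma_G$ with $\Oh(|V(G)|)$ nodes that contains a subdivision of $G$. Each closed face of $G$ is a union of closed triangles, and its nodes are within distance $2$ of its center. So any two nodes of a closed face are at distance at most $4$. Distances below are taken in $\Gamma_G$.

Let $U$ be a non-empty connected union of nodes, closed edges, and closed triangles of $\Gamma_G$. Delete from $G$ all vertices and edges that meet $U$, and let $f$ be the face of the remaining graph that contains $U$. The components of $\mathbb S\setminus\overline f$ are open disks bounded by cycles of that graph. We call them the \emph{$U$-cells of level $1$}. The \emph{$U$-cells of level $a+1$} are the $(\mathbb S\setminus D)$-cells of level $1$, where $D$ ranges over the $U$-cells of level $a$. Thus cells of the same level are disjoint, and the closure of a cell lies in its parent cell and avoids $U$.

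\begin{lemma}\label{peel}
\emph{(a)} The boundaries of cells $D_1\supseteq\dots\supseteq D_a$ of levels $1,\dots,a$ are tight.

\emph{(b)} The boundary of a cell of level $a$ is within distance $4a$ of $U$. Every connected subgraph of $\Gamma_G$ at distance more than $4a$ from $U$ lies in a cell of level $a$.

\emph{(c)} If $G$ has $a$ nested cycles whose outermost closed disk avoids $U$, then the innermost open disk lies in a cell of level $a$.
\end{lemma}

\begin{proof}
It suffices to consider one step of the definition and use induction. For (a), the whole boundary of a cell is incident with $f$, whereas a path violating tightness would cut off one of its arcs from $f$. For (b), the set $\overline f$ is a union of closed faces of $G$. Each of them either equals $\overline f$ or contains a deleted vertex or edge, so it meets $U$. Hence all nodes of $\overline f$ are within distance $4$ of $U$. For (c), if a cycle of $G$ avoids $U$, then its side not containing $U$ avoids $\overline f$.
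\end{proof}

\begin{lemma}\label{twgamma}
$\tw(\Gamma_G)=\Oh(\tw(G)+1)$.
\end{lemma}

\begin{proof}
Let $t\geq2$ and suppose that $\tw(\Gamma_G)\geq ct$ for a large constant $c$. By Proposition~\ref{grid}, $\Gamma_G$ has a large wall, say with perimeter $O$. In its central part choose widely spaced horizontal segments $P_1,\dots,P_t$ and vertical segments $P'_1,\dots,P'_t$ such that each $P_i$ meets each $P'_j$. We may assume that ten disjoint cycles of the wall separate $P_i$ from $O$ and from the full horizontal paths through the other $P_{i'}$, and likewise for the vertical segments.

By Lemma~\ref{peel}(b), some cycle $C_i$ of $G$ within distance $4$ of $P_i$ separates $P_i$ from $O$. Let $D_i$ be its side containing $P_i$, and define $C'_j$ and $D'_j$ in the same way. The cycles $C_i$ are pairwise disjoint, and so are the $C'_j$. Suppose that $C_i\cap C'_j=\emptyset$. As $D_i$ and $D'_j$ intersect and avoid $O$, one contains the other, say $D'_j\subseteq D_i$. Then $D_i$ meets $P_{i'}$ for $i'\neq i$. This is impossible, since the horizontal path through $P_{i'}$ reaches $O$ and avoids $C_i$. So the sets $C_i\cup C'_j$ form a bramble of order at least $t$, and $\tw(G)\geq t-1$.
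\end{proof}

\section{Cutting along insulated sets}\label{cutting}

\subsection{Sealing a disk}

We first show, by a standard rerouting, that tight cycles can be used as the cycles of a railed annulus.

\begin{lemma}\label{rails}
If $C_1,\dots,C_r$ are tight in $G$ and there are $q$ disjoint $V(C_1)$--$V(C_r)$ paths, then one can find in polynomial time $q$ such paths that form a railed annulus with $C_1,\dots,C_r$.
\end{lemma}

\begin{proof}
A \emph{bump of level $a$} is a non-trivial subpath of one of the $q$ paths that has both ends on $C_a$ and otherwise lies in $D_a$. Suppose that a path $P$ has a bump $Q$ of level $a$, where $a$ is minimum over all bumps. Then $1<a<r$. Together with an arc $\alpha$ of $C_a$, the bump bounds a disk in $\overline D_a$ that avoids $C_r$.

Suppose that another path $P'$ meets $\alpha$, and let $x$ be its last vertex there. After $x$, the path $P'$ cannot enter that disk, as it could not leave it again. So it leaves $\overline D_a$ and later returns to $C_a$. By tightness it meets $C_{a-1}$ in between. It also meets $C_{a-1}$ before $x$, so it has a bump of level $a-1$, a contradiction.

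We may therefore replace $Q$ by $\alpha$ and shorten the resulting walk to a path. This decreases the number of path edges outside the cycles, so after linearly many steps no bump remains. A subpath that has both ends on $C_a$ and otherwise avoids $\overline D_a$ would meet $C_{a-1}$, and would again give a bump. Hence each path follows $C_a$ from its first to its last vertex on $C_a$.
\end{proof}

\begin{lemma}\label{seal}
There is a polynomial time algorithm that does the following.
\spec{Seal}{a plane graph $G$, tight cycles $C_1,\dots,C_r$, and a set $Z\subseteq V(G)\setminus\overline D_1$.}{one of
\begin{enumerate}
\item a set $X$ of fewer than $q$ vertices that meets all $V(C_1)$--$V(C_r)$ paths;
\item an index $1<b<r$ and a set $X\subseteq V(C_b)$ of size $\lambda$ such that $G'\equiv_ZG$, where $G'$ is obtained by deleting the edges drawn in $D_b$ that have an end in $V(C_b)\setminus X$.
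\end{enumerate}}
\end{lemma}

\begin{proof}
By Menger's theorem and Lemma~\ref{rails}, we get the first outcome or rails $P_1,\dots,P_q$. For $i\leq\lambda$, let $x_{a,i}$ be the last vertex of $P_i$ on $C_a$. Let $G_a$ consist of the roots $x_{a,1},\dots,x_{a,\lambda}$, the vertices in $D_a$, and the edges drawn in $D_a$ between these vertices.

Divide the cycles into $(h+1)\tau+1$ blocks of $\rho$ consecutive ones, and compute the folio of $G_a$ for the middle index $a$ of each block. Some $h+2$ blocks have the same folio. Let $b$ be the middle index of the innermost of them, and let $X=\{x_{b,1},\dots,x_{b,\lambda}\}$. Note that $G_b\subseteq G'\subseteq G$.

Let $G_0,S,H$ be as in the definition of $\equiv_Z$, and suppose that $H$ has a model in $(G\cup G_0)\setminus S$. One of the other $h+1$ blocks, with middle index $a$, has no branch vertex in its closed annulus. Neither $G_0$ nor $S$ meets $\overline D_1$, so Proposition~\ref{comb} applies to this block. Let $M$ be the model it gives. Then $M$ is the union of $M_{\rm out}=M\setminus D_a$ and a subgraph $M_{\rm in}$ of $G_a$. These two share exactly the roots $x_{a,i}$ with $i$ in some set $I$, and each such root has degree one in both.

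Add the unused roots to $M_{\rm in}$ as isolated vertices. This gives a model of a member of the folio of $G_a$. Take a model $M'_{\rm in}$ of the same member in $G_b$, and drop its roots with index outside $I$. For $i\in I$, the subpath of $P_i$ from $x_{a,i}$ to $x_{b,i}$ avoids $D_b$ and meets $M_{\rm out}\cup M'_{\rm in}$ only in its ends. The union of $M_{\rm out}$, these subpaths, and $M'_{\rm in}$ is a model of $H$ in $(G'\cup G_0)\setminus S$.
\end{proof}

\begin{corollary}\label{irrel}
There is a constant $t_0$ such that, given a plane graph $G$, a set $Z\subseteq V(G)$, and a $t_0$-wall whose disk avoids $Z$, one can find in polynomial time a proper spanning subgraph $G'\equiv_ZG$.
\end{corollary}

\begin{proof}
Choose $t_0$ so that the wall has $q$ disjoint paths from its perimeter to its layer $r+1$. Let $U$ be the complement of the interior of its disk. By Lemma~\ref{peel}(c), the interior of layer $r+1$ lies in $U$-cells $D_1\supseteq\dots\supseteq D_r$. Apply {\bf Seal} to their boundaries. The $q$ paths exclude the first outcome. As $\lambda<q$, one of them loses an edge in the second.
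\end{proof}

\subsection{From marked cycles to separations}

Let $\Gamma$ be a triangulation. A set $W\subseteq V(\Gamma)$ is \emph{$\delta$-insulated} from $Z\subseteq V(\Gamma)$ if $Z$ is contained in one component of $\Gamma\setminus N^\delta[W]$. This property is kept when $W$, $Z$, or $\delta$ decreases. \emph{Insulated} means $d$-insulated. A \emph{marked cycle} is a pair $(C,W)$, where $C$ is a cycle of $\Gamma$ and $W\subseteq V(C)$. Its \emph{cost} is $|V(C)\setminus W|$. It is insulated from $Z$ if $W$ is.

\begin{lemma}\label{cut}
There is a polynomial time algorithm that does the following.
\spec{Cut}{a plane graph $G$, a marked cycle $(C,W)$ of $\Gamma_G$ of cost $\ell$ with sides $\Sigma_1,\Sigma_2$, and the node set $Y$ of a component of $\Gamma_G\setminus N^d[W]$.}{a spanning subgraph $G'\equiv_{Y\cap V(G)}G$ and a separation $(A_1,A_2)$ of $G'$ of order $\Oh(\ell+1)$ such that $A_1\setminus A_2\subseteq\Sigma_1$ and $Y\cap(A_2\setminus A_1)\subseteq\Sigma_2$.}
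\end{lemma}

\begin{proof}
Consider the $U$-cells for $U=\Gamma_G[Y]$. The graph $C[W]$ has at most $\ell+1$ components $W_1,W_2,\dots$, and by Lemma~\ref{peel}(b) each lies in a cell of level $r$. We start with $G'=G$ and process the components in turn. Some cells will be declared \emph{sealed}. Every deleted edge lies in a sealed cell, and $G'$ can enter a sealed cell $D$ only through a set $X_D$ of $\lambda$ boundary vertices.

If $W_i$ lies in a sealed cell $D$, put $X_i=X_D$. Otherwise let $C_1,\dots,C_r$ bound the cells $D_1\supseteq\dots\supseteq D_r$ that contain $W_i$. A sealed cell $D$, say of level $b$, avoids all these cycles. Indeed, for $a\leq b$ it lies in a cell of level $a$, and such a cell does not meet the boundary of any cell of level $a$. For $a>b$ we have $C_a\subseteq D_b$ and $D_b\cap D=\emptyset$. So the cycles are present and tight in $G'$. We apply {\bf Seal} to $G'$ with $Z=Y\cap V(G)$, and let $X_i$ be the returned set. In the second outcome we also update $G'$ and declare the corresponding cell sealed.

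In the final graph $G'$, every path that starts in $Y$ and meets $W_i$ contains a vertex of $X_i$. Let $X$ consist of all the $X_i$, the vertices of $G$ in $V(C)\setminus W$, and one end of each edge of $G$ that has a node of $V(C)\setminus W$ in its interior. Then $|X|=\Oh(\ell+1)$, and every component of $G'\setminus X$ with a vertex in $Y$ avoids $C$. Let $A_1$ consist of $X$ and the components with a vertex in $Y\cap\Sigma_1$. Let $A_2$ consist of $X$ and the other components.
\end{proof}

\subsection{Short signatures}

The next lemma plays the role of the bounds on representatives in \cite{BST} and \cite[Section 3]{GST}. We need it in polynomial time. The recursion in its proof is the usual one for protrusion decompositions~\cite{FLST}.

\begin{lemma}\label{sig}
Given a plane graph $G$ and an ordered set $B$ of $t$ vertices, one can compute in polynomial time a string of $\Oh((t+1)\log(t+2))$ bits, called the \emph{signature} of $(G,B)$, such that $G\equiv_BG'$ whenever $(G,B)$ and $(G',B)$ receive the same signature.
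\end{lemma}

\begin{proof}
We build a binary tree of pairs with root $(G,B)$. A pair $(G_1,B_1)$ is a leaf if $s=|B_1|$ is at most a large constant $s_0$. Otherwise apply Proposition~\ref{grid} with a height $\Oh(\sqrt s)$ that guarantees $s+1$ $t_0$-subwalls with disjoint disks. If a wall is found, one of these disks avoids $B_1$. We then delete edges using Corollary~\ref{irrel}, and repeat.

We end with a graph $G_1'\equiv_{B_1}G_1$ and a tree decomposition of it of width $\Oh(\sqrt s)$. This gives a separation $(A_1,A_2)$ of order at most $c\sqrt s$, for a constant $c$, with at most $2s/3$ vertices of $B_1$ in each of $A_1\setminus A_2$ and $A_2\setminus A_1$. The two children are the graphs $G'_1[A_i]$ with boundaries $(A_1\cap A_2)\cup(B_1\cap A_i)$.

The boundary sizes $s_1,s_2$ of the children satisfy $s/4\leq s_i\leq 3s/4$ and $s_1+s_2\leq(1+2c/\sqrt s)s$. Along each branch $s$ decreases geometrically, so the product of the factors $1+2c/\sqrt s$ is bounded by a constant. Hence the boundaries of the leaves have total size $\Oh(t)$, and there are $\Oh(t+1)$ leaves.

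Number the boundary vertices of the leaves, beginning with $B$ in its order. The signature records, for each leaf, the numbers of its boundary vertices and its folio with these roots. By (E2), the union of the leaves is $\equiv_B$-equivalent to $G$. Each leaf meets $B$ and the other leaves only in its boundary. So, if two signatures agree, Lemma~\ref{folio} and (E2) allow us to exchange the leaves one at a time, after renaming vertices outside $B$.
\end{proof}

\section{The two main subroutines of the algorithm}\label{subr}

This section concerns triangulations only. Each algorithm outputs a list of marked cycles, and runs in time polynomial in the size of its input and the stated bound on the length of the list, and linear in the latter. The set $Z$ is never part of the input.

\subsection{Insulated cycles between two sets}

Both subroutines rely on the following lemma. It converts many almost disjoint separators into a marked cycle of low cost. The reader may think of $\omega(x)$ as the number of separators that contain $x$.

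\begin{lemma}\label{chain}
Let $\delta\geq1$ be a constant and $\kappa=16\delta+8$. There is an algorithm that does the following.
\spec{List\_Cycles}{a triangulation $\Gamma$, disjoint non-empty connected sets $P,Q$, a number $j$, an integer $m\geq\kappa$, and a function $\omega:V(\Gamma)\to\mathbb N$ that vanishes on $P\cup Q$ and gives every $P$--$Q$ path weight at least $m$. Put
\[\pi=\frac1m\sum_x\max\{\omega(x)-1,0\},\qquad s=\lfloor\kappa j/m\rfloor,\qquad\sigma=|\{x:\omega(x)>0\}|.\]\vspace{-2ex}}{at most $m(\sigma+1)^s$ marked cycles of cost $\Oh(\pi+s+1)$, each with $P$ and $Q$ on different sides, such that for every set $Z$ of at most $j$ nodes one of them is $\delta$-insulated from $Z$.}
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the minimum weight of a path from $P$ to $x$, where the weight of $x$ is counted. For $1\le i\le m$, the set $\Pi_i=\{x:\psi(x)<i\}$ is connected and contains $P$. Each $x\in N(\Pi_i)$ satisfies
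\begin{equation}\label{level}
\psi(x)-\omega(x)<i\leq\psi(x).
\end{equation}
In particular, $N[\Pi_i]$ avoids $Q$. Let $Q_i$ be the component of $\Gamma\setminus N[\Pi_i]$ that contains $Q$. Then $X_i=N(Q_i)\subseteq N(\Pi_i)$ is a minimal separator, so $P_i=V(\Gamma)\setminus N[Q_i]$ is connected by Proposition~\ref{minsep}. The sets $Q_i$ decrease and the sets $P_i\supseteq P$ increase. Hence, for each node $x$, the indices $i$ with $x\in X_i$ form an interval. By \eqref{level} there are at most $\omega(x)$ of them, so $\sum_i|X_i\cap X_{i+1}|\leq\pi m$.

Take at least $2m/\kappa$ disjoint blocks $[a,b]\subseteq[1,m-1]$, each of $4\delta+2$ consecutive integers. For a block, put
\[E=\bigcup_{i=a}^b(X_i\cap X_{i+1}),\qquad Z^\circ=Z\cap(P_{b+1}\setminus P_a).\]
Then $E$ avoids $P_a\cup Q_b$, and $Z\subseteq P_a\cup Q_b\cup E\cup Z^\circ$. Fewer than half of the blocks have $|E|>\kappa\pi$, and fewer than half have $|Z^\circ|>s$. The algorithm outputs one marked cycle for each block with $|E|\leq\kappa\pi$ and each set $F\subseteq X_a$ of size at most $s$. We now construct it.

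Let $\phi(x)$ be the distance from $P_a$ to $x$ in $\Gamma\setminus E$. A $P_a$--$Q_b$ path that avoids $E$ meets $X_a,\dots,X_b$ in distinct nodes, so $\phi\geq4\delta+3$ on $Q_b$. For each $z\notin P_a$, fix a shortest path $T_z$ from $z$ to $P_a$ in $\Gamma$. Its penultimate node lies in $X_a$, and we call it the \emph{foot} of $z$. Fix a node $z_0\in Q_b$, and let $F^+$ consist of $F$, $E$, and the feet of the nodes in $E\cup\{z_0\}$. Thus $|F^+|=\Oh(\pi+s+1)$. Let $\Lambda=\Gamma\setminus(P_a\cup Q_b)$. For $f\in F^+$, let $U_f$ be the ball of radius $3\delta$ around $f$ in $\Lambda$. Put
\[U=\bigcup_{f\in F^+}U_f,\qquad W^+=\{x:\phi(x)=\delta+1\}\setminus U.\]

\noindent\emph{Claim:} If $F$ contains the feet of all nodes of $Z^\circ$, then $W^+$ is $\delta$-insulated from $Z$.

\smallskip\noindent\emph{Proof of Claim:} Let $x\in W^+$. No path of length at most $\delta$ from $x$ meets $P_a\cup Q_b\cup E$. Indeed, consider its first node in this set. If that node is in $E$, then $x\in U$. If it is in $P_a$, then $\phi(x)\leq\delta$. If it is in $Q_b$, then its $\phi$-value is at most $2\delta+1$. All three are impossible. So every $y\in N^\delta[x]$ lies in $\Lambda\setminus E$, is within distance $\delta$ of $x$ in $\Lambda$, and has $\phi(y)\leq2\delta+1$.

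Suppose that such a node $y$ lies on $T_z$ for some $z\in Z^\circ\cup E\cup\{z_0\}$. As $T_z$ is a shortest path, it reaches its foot within $2\delta$ steps from $y$. Follow it from $y$ to the first node of $F^+$. The nodes before that one have $\phi\leq4\delta+1$, so we stay in $\Lambda$. This gives $x\in U$, a contradiction. Hence $P_a$, $Q_b$, and these paths $T_z$ form a connected set that contains $Z$ and avoids $N^\delta[W^+]$. The claim follows.

\smallskip It remains to find a cycle in $\Gamma[W^+\cup U]$ that separates $P_a$ from $Q_b$ and has few nodes in $U$. The set $W^+\cup U$ contains $E$ and all nodes with $\phi=\delta+1$, so it separates $P_a$ from $Q_b$. By Proposition~\ref{minsep} it contains a separating cycle $C$. Fix a curve from $P_a$ to $Q_b$ that avoids the nodes of $\Lambda$ and crosses its edges transversally. A cycle of $\Lambda$ separates $P_a$ from $Q_b$ exactly when it crosses this curve an odd number of times.

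Suppose that $C$ has at least $12\delta+2$ nodes in some $U_f$. Choose two of them so that each of the two arcs between them has at least $6\delta$ inner nodes in $U_f$. Join them inside $U_f$ by a path with fewer than $6\delta$ inner nodes. Replacing one arc or the other by this path gives two closed walks, each of which visits $U$ fewer times than $C$ does. One of them crosses the curve an odd number of times, and so contains a separating cycle. We replace $C$ by that cycle and repeat.

At the end, $|V(C)\cap U|\leq(12\delta+1)|F^+|$, and we output $(C,V(C)\cap W^+)$. For every $Z$, some block has $|E|\leq\kappa\pi$ and $|Z^\circ|\leq s$, and the claim applies to one of the sets $F$ tried for it.
\end{proof}

\subsection{Finding a balanced insulated cycle}

We need a weighted form of the duality in \cite[Theorem 9]{FLMPPS}. We write $T^\circ$ for the set of inner vertices of a path $T$.

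\begin{lemma}\label{dual}
Let $A,A'$ be disjoint non-adjacent vertex sets of a graph, and let $p,t$ be positive integers. In polynomial time one can find either
\begin{itemize}
\item[\emph{(a)}] $p$ internally disjoint $A$--$A'$ paths $T$ with $|T^\circ|<t$, or
\item[\emph{(b)}] non-negative integers $y(x)$, for $x\notin A\cup A'$, with sum at most $pt$, such that $\sum_{x\in T^\circ}(1+y(x))\geq t$ for every $A$--$A'$ path $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Maximize $\sum_T(t-|T^\circ|)$ over all families of internally disjoint $A$--$A'$ paths. This is a minimum-cost circulation problem, in which inner vertices have capacity $1$ and cost $1$, and a return arc has cost $-t$. Its dual minimizes $\sum_xy(x)$ subject to the path constraints in (b). Both have integral optima, computable in polynomial time. Take an optimal family in which all terms are positive. If it has at least $p$ paths, we get (a). Otherwise the optimum is at most $pt$, and we get (b).
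\end{proof}

\begin{lemma}\label{balanced}
There is an algorithm that does the following.
\spec{Find\_Balanced\_Cycles}{a triangulation $\Gamma$ of treewidth at most $w$, a number $1\leq j\leq w$, and a non-empty set $U\subseteq V(\Gamma)$.}{at most $|U|\cdot w^{\Oh(\sqrt j+\log w)}$ marked cycles of cost $\Oh(\sqrt j)$ such that, for every $\nu$ supported in $U$ and every set $Z$ of at most $j$ nodes, one of them is balanced for $\nu$ and insulated from $Z$.}
\end{lemma}

\begin{proof}
Call a marked cycle \emph{good} if it is balanced for $\nu$ and insulated from $Z$. The lists below do not depend on $\nu$ or $Z$.

\smallskip\noindent\emph{Claim:} There is a constant $c$ such that, given a marked cycle $(C,W)$ of cost $\ell$ with $c\sqrt j\leq\ell=\Oh(w)$, we can list $w^{\Oh(1+j/\ell)}$ marked cycles of cost at most $7\ell/8$, one of which is good if $(C,W)$ is.

\smallskip\noindent\emph{Proof of Claim:} Partition $V(C)$ into four consecutive arcs $A_1,\dots,A_4$, each with at least $\lfloor\ell/4\rfloor$ nodes outside $W$. We treat each side $D$ of $C$ as follows. Let $\Gamma_D=\Gamma\cap\overline D$, and let $\Gamma'$ be the triangulation obtained from $\Gamma_D$ by adding a node $u$ adjacent to all of $C$. A \emph{chord} is a path through $D$ that joins two opposite arcs and has no inner node on $C$. We list pairs $(T,W')$, where $T$ is a chord and $|V(T)\setminus W'|\leq\ell/16$.

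If an edge of $\Gamma_D$ joins $A_1$ and $A_3$, we list only this edge, with $W'=\emptyset$. Otherwise let $\delta=2d+2$ and $\kappa=16\delta+8$. Apply Lemma~\ref{dual} to $A_1,A_3$ in $\Gamma_D$, with $t=\lfloor\kappa(j+1)\rfloor+1$ and $p=\lfloor\gamma\ell\rfloor$ for a small constant $\gamma>0$. Then call {\bf List\_Cycles} on $\Gamma'$, with $j+1$ in place of $j$ and the following data.

In case (a), let $(P,Q)=(A_2,A_4)$ and $\omega(u)=p$. For any other node $x\notin P\cup Q$, let $\omega(x)$ count the given paths that contain $x$. By planarity, an $A_2$--$A_4$ path of $\Gamma_D$ meets all $p$ paths, and each of its two ends lies on at most one of them. So we may take $m=p-2$. Here $\pi\leq3p/(p-2)$ and $\sigma=\Oh(pt)$. We obtain $w^{\Oh(1+j/p)}$ marked cycles of cost $\Oh(1+j/p)$.

In case (b), let $(P,Q)=(A_1,A_3)$ and $\omega(u)=t$, and let $\omega=1+y$ on the other nodes outside $P\cup Q$. We may take $m=t$. Here $\pi\leq p+1$ and $s=0$. We obtain at most $t$ marked cycles of cost $\Oh(p+1)$.

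Choose first $\gamma$ and then $c$ so that in both cases $m\geq\kappa$ and the cost is at most $\ell/16$. Each cycle $(C',W')$ obtained avoids two opposite arcs and separates them. So it contains $u$ and meets both other arcs. Hence $C'\setminus u$ contains a chord $T$, and we list $(T,W')$. For each of the two cycles $C''$ of $C\cup T$ that contain $T$, we output $(C'',V(C'')\cap(W\cup W'))$. Such a cycle misses a whole arc, so its cost is at most $\ell-\lfloor\ell/4\rfloor+\ell/16\leq7\ell/8$.

Now suppose that $(C,W)$ is good, and let $D$ be its heavier side. For one of the listed pairs, $W'$ is $\delta$-insulated from $(Z\cap\overline D)\cup\{u\}$ in $\Gamma'$. Then $W'$ is at distance at least $2d+2$ from $C$, so $N^d[W']$ is the same set in $\Gamma$ and $\Gamma'$, and it lies in $D$. Every node of $Z$ can reach $C$ in $\Gamma\setminus N^d[W']$. Thus $W'$ is insulated from $Z$ in $\Gamma$. Moreover, $N^d[W]$ and $N^d[W']$ are disjoint and non-adjacent. A minimal separator in their union is connected by Proposition~\ref{minsep}, so it lies in one of them, and therefore separates no two nodes of $Z$. Hence $W\cup W'$ is insulated from $Z$.

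Finally, normalize the total weight to $1$ (if it is $0$, every cycle is balanced). Let $\nu_0\leq1/2$ be the weight of the lighter side of $C$. The chord splits $\overline D\setminus T$ into two parts, and we take the cycle $C''$ that goes around the heavier part. One side of $C''$ is contained in $D$. The other has weight at most $\nu_0+(1-\nu_0)/2\leq3/4$. The claim follows.

\smallskip Start with the cycles of Lemma~\ref{start}, with nothing marked, and apply the claim recursively until the cost is below $c\sqrt j$. Each branch has $\Oh(\log w)$ steps. The costs along it decrease geometrically, so the terms $j/\ell$ sum to $\Oh(\sqrt j)$. This gives the bound on the length of the list.
\end{proof}

\subsection{Finding a region with few candidates}

The second subroutine builds nested separators in which consecutive members share at most two nodes. The selection of bags is the marking procedure of Kim et al.~\cite{KLPRRSS}. A similar bound on the number of persistent vertices appears in the quasi-tree-partitions of Liu and Wood~\cite{LW}.

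\begin{lemma}\label{region}
There are a constant $c_0$ and an algorithm that does the following.
\spec{Find\_Region}{a triangulation $\Gamma$ with a tree decomposition of width at most $w$, numbers $1\leq j\leq w$ and $\theta\geq w^{c_0\sqrt j}$, and a set $R$ of more than $\theta$ nodes.}{a set $Q$ with $|Q\cap R|\geq\theta/w^{c_0\sqrt j}$, and $w^{\Oh(\sqrt j)}$ marked cycles of cost $\Oh(\sqrt j)$. Each of them has a side that contains $Q$ and at most $\theta$ nodes of $R$. For every set $Z$ of at most $j$ nodes, one of them is insulated from $Z$.}
\end{lemma}

\begin{proof}
A \emph{cap} is a component $K$ of $\Gamma\setminus X$, where $X$ is a minimal separator of size at most $2w+4$. Let $\mu(K)=|K\cap R|$ and $\eta=4(2w+4)(4w+5)$. We use the fact that, by Euler's formula, at most $2|X|$ disjoint connected sets outside a set $X$ can each have three or more neighbors in $X$.

\smallskip\noindent\emph{Claim:} Given a cap $K$ with $\mu(K)\geq\eta$, we can find a cap $K'\subsetneq K$ with $\mu(K')\geq\mu(K)/\eta$ and $|N(K)\cap N(K')|\leq2$.

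\smallskip\noindent\emph{Proof of Claim:} Let $X=N(K)$, and let $P$ be the other component of $\Gamma\setminus X$. Restrict the tree decomposition to $K$ and root it. As long as possible, select a lowest bag whose subtree contains a connected set that has three or more neighbors in $X$ and avoids the bags selected before. These connected sets are pairwise disjoint, so at most $2|X|$ bags are selected. Closing the selection under lowest common ancestors gives at most $4|X|$ bags. Let $X'$ be their union together with $X$. Then $|X'|\leq\eta/4$.

Each component of $\Gamma[K\setminus X']$ has at most two neighbors in $X$, and its other neighbors lie in at most two bags. By $3$-connectivity it has at least three neighbors, so there are at most $2|X'|$ such components. One of them, $K^*$, has $\mu(K^*)\geq\mu(K)/\eta$.

The set $P\cup(X\setminus N(K^*))$ is connected and avoids $N[K^*]$. Let $P'$ be the component of $\Gamma\setminus N[K^*]$ that contains it. Then $N(P')\subseteq N(K^*)$ is a minimal separator of size at most $2w+4$. Let $K'\supseteq K^*$ be the cap on its other side. Since $X\subseteq N[P']$, we have $K'\subseteq K$. At most two of the three or more nodes of $N(K')$ are in $X$, so $K'\neq K$. The claim follows.

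\smallskip Let $v$ be a node of degree at most $5$. The graph $\Gamma\setminus N[v]$ has at most ten components, and they are caps. Start with one that maximizes $\mu$, and apply the claim until we first reach a cap $K_0$ with $\mu(K_0)\leq\theta/2$. Then $\mu(K_0)\geq\theta/(2\eta)$. Let $m=\lceil\sqrt j\rceil+16d+8$, and continue to obtain caps $K_0\supseteq\dots\supseteq K_{m-1}$. For large $c_0$ all these steps are possible, and $Q=K_{m-1}$ has $\mu(Q)\geq\theta/(2\eta^m)\geq\theta/w^{c_0\sqrt j}$.

Let $P=V(\Gamma)\setminus N[K_0]$, so that $|R\setminus P|\leq\theta$. Let $\omega(x)$ count the indices $i$ with $x\in N(K_i)$. This function vanishes on $P\cup Q$ and gives every $P$--$Q$ path weight at least $m$. For each $x$ these indices form an interval, so $\pi\leq2$. Also $\sigma=\Oh(wm)$. We output the result of {\bf List\_Cycles} for $\delta=d$, where $s=\Oh(\sqrt j)$.
\end{proof}

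\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Extremal sets}

Give the $i$-th vertex of the input graph the weight $2^{n+1}+2^i$. Distinct vertex sets then have distinct weights, and a smaller set is always lighter. An \emph{instance} is a triple $I=(G,B,R)$, where $G$ is a subgraph of the embedded input graph and $B,R$ are disjoint subsets of $V(G)$. We call $B$ the \emph{boundary} and $R$ the set of \emph{candidates}. A set $S\subseteq R$ is \emph{extremal} for $I$ if no lighter set $S'\subseteq R$ satisfies $G\setminus S'\equiv_BG\setminus S$. Property (E1) gives the following.
\begin{itemize}
\item[(E3)] If $S$ is extremal for $(G,B,R)$, $S\subseteq R'\subseteq R$, and $G'\equiv_{B\cup R'}G$, then $S$ is extremal for $(G',B,R')$.
\end{itemize}

For each instance we fix a node $o$ of $\Gamma_G$. A marked cycle $(C,W)$ is \emph{usable} if it is insulated from $B\cup\{o\}$. Given a usable cycle with sides $\Sigma_1,\Sigma_2$, let $Y$ be the component of $\Gamma_G\setminus N^d[W]$ that contains $o$. Let $G'$ and $(A_1,A_2)$ be the output of {\bf Cut}, and let $X=A_1\cap A_2$. For $i=1,2$, the \emph{derived instance} $I_i=(G_i,B_i,R_i)$ is given by
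\[G_i=G'[A_i],\qquad B_i=X\cup(B\cap A_i),\qquad R_i=(R\cap Y\cap A_i)\setminus X.\]
By Lemma~\ref{cut}, both $R_i$ and $B_i\setminus X$ lie in $\Sigma_i$.

\begin{lemma}\label{derived}
Let $S$ be extremal for $I$, and let $(C,W)$ be insulated from $S\cup B\cup\{o\}$. Then $S\subseteq X\cup R_1\cup R_2$, and $S_i=S\cap R_i$ is extremal for $I_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
We have $S\cup B\subseteq Y$. This gives the first statement, and (E3) shows that $S$ is extremal for $(G',B,R\cap Y)$. Suppose that a set $S'_1\subseteq R_1$ lighter than $S_1$ satisfies $G_1\setminus S'_1\equiv_{B_1}G_1\setminus S_1$. By (E2), adding $G_2\setminus S_2$ to both graphs gives $\equiv_{B\cup X}$-equivalent graphs. Deleting $S\cap X$ and using (E1), we get $G'\setminus((S\setminus S_1)\cup S'_1)\equiv_BG'\setminus S$, a contradiction. The case $i=2$ is the same.
\end{proof}

\subsection{Instances of small treewidth}

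Let $w\geq2$ bound the treewidth of all instances and all parameters $j$ in this subsection. By Lemma~\ref{twgamma} and Proposition~\ref{grid}, the subroutines of Section~\ref{subr} apply to $\Gamma_G$ with $\Oh(w)$ in place of $w$. We always call them with $3j$ in place of $j$. Let $c_1\geq1$ be a constant such that every usable cycle they output gives $|X|\leq c_1\sqrt j$. Put
\[\varepsilon=\frac1{50c_1},\qquad j_0=\varepsilon^{-2},\qquad\theta(j)=w^{c_2\sqrt j},\]
where the large constant $c_2$ is chosen below. A set $S$ is \emph{$j$-relevant} for $(G,B,R)$ if it is extremal and
\[|S|+\varepsilon\sqrt j\,|B|\leq j.\]

\begin{lemma}\label{enum}
There is an algorithm that does the following.
\spec{Enumerate}{an instance $I=(G,B,R)$ with $\tw(G)\leq w$, and a real number $j$ with $j_0\leq j\leq w/2$.}{a family of $(|B|+2)^{\Oh(|B|+1)}$ subsets of $R$, each of size at most $j$, that contains all $j$-relevant sets.}

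\smallskip\noindent It runs in $w^{\Oh(\sqrt j+\log^2w)}\cdot n^{\Oh(1)}$ time.
\end{lemma}

\begin{proof}
We use a second procedure {\bf Split}, with the same output, that requires $|R|\leq\theta(j)$. If $\varepsilon|B|>\sqrt j$, no set is $j$-relevant and both procedures return the empty family. Otherwise $|B|\leq\sqrt j/\varepsilon\leq j$. So for each $j$-relevant set $S$, the set $Z=S\cup B\cup\{o\}$ has at most $3j$ nodes.

\medskip\noindent{\bf Split}$(I,j)$. We first build a family $\mathcal L$. If $j\leq2j_0$, it consists of all subsets of $R$ of size at most $j$. Otherwise call {\bf Find\_Balanced\_Cycles} with $U=R\cup B\cup\{o\}$. For each usable cycle, compute $\mathcal L_i={\bf Enumerate}(I_i,0.8j)$ for $i=1,2$. Add to $\mathcal L$ all sets $S_0\cup S_1\cup S_2$ of size at most $j$ with $S_0\subseteq X\cap R$, $S_1\in\mathcal L_1$, and $S_2\in\mathcal L_2$. In both cases, group the sets $S\in\mathcal L$ by the signature of $(G\setminus S,B)$, and return the lightest set of each group.

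\medskip\noindent{\bf Enumerate}$(I,j)$. While $|R|>\theta(j)$, perform the following round. Call {\bf Find\_Region} with $\theta=\theta(j)$, obtaining a set $Q$ and a list. For each usable cycle, let $\Sigma_1$ be its side containing $Q$. Then $|R_1|\leq\theta(j)$, and we call ${\bf Split}(I_1,1.05j)$. We \emph{protect} the vertices of $X$ and of the returned sets. After all cycles are processed, remove the unprotected vertices of $Q$ from $R$. When the loop ends, return ${\bf Split}(I,j)$.

\paragraph{Progress.} The size of the output is bounded by Lemma~\ref{sig}. In a round of {\bf Enumerate} we have $|B_1|=\Oh(\sqrt j)$, so at most $w^{\Oh(\sqrt j)}$ vertices are protected. On the other hand, $|Q\cap R|\geq\theta(j)/w^{\Oh(\sqrt j)}$. Neither hidden constant depends on $c_2$. We choose $c_2$ so large that Lemma~\ref{region} applies and every round removes a candidate.

\paragraph{Correctness.} A call of {\bf Split} with parameter $j$ leads only to calls of {\bf Split} with parameters between $j_0$ and $0.84j$, so we may use induction on the depth of the recursion. Let $S$ be $j$-relevant.

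Consider {\bf Split} with $j>2j_0$. Let $\nu$ be $1$ on $S$, $\varepsilon\sqrt j$ on $B$, and $0$ elsewhere. Its total weight is at most $j$. Some listed cycle is balanced for $\nu$ and insulated from $Z$. For this cycle the sets $S_i$ of Lemma~\ref{derived} are extremal, and
\[|S_i|+\varepsilon\sqrt{0.8j}\,|B_i|\leq\nu(\Sigma_i)+\varepsilon\sqrt j\,|X|\leq0.75j+0.02j\leq0.8j.\]
So $S_i\in\mathcal L_i$, and hence $S\in\mathcal L$. For $j\leq2j_0$, we have $S\in\mathcal L$ trivially. By Lemma~\ref{sig} and extremality, $S$ is the lightest set of its group, so it is returned.

Consider a round of {\bf Enumerate}. Some listed cycle is insulated from $Z$. For this cycle $S_1$ is extremal, and
\[|S_1|+\varepsilon\sqrt{1.05j}\,|B_1|\leq\sqrt{1.05}\,(j+0.02j)\leq1.05j.\]
So $S_1$ is returned. As $R_2\subseteq\Sigma_2$, we have $S\cap Q\subseteq X\cup S_1$, and no vertex of $S$ is removed from $R$. By (E3), $S$ remains $j$-relevant. It is therefore returned by the final call.

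\paragraph{Running time.} Let $T(j)$ bound the time taken by {\bf Split} for parameters up to $j$. For $j\leq2j_0$ we have $T(j)=w^{\Oh(1)}\cdot n^{\Oh(1)}$. Otherwise {\bf Split} makes $\theta(j)\cdot w^{\Oh(\sqrt j+\log w)}$ calls to {\bf Enumerate}, and each cycle contributes $w^{\Oh(\sqrt j)}$ sets to $\mathcal L$. Each of these calls has at most $\theta(j)$ rounds, and each round calls {\bf Split} $w^{\Oh(\sqrt j)}$ times. Therefore
\[T(j)\leq w^{\Oh(\sqrt j+\log w)}\cdot\big(T(0.84j)+n^{\Oh(1)}\big).\]
The recursion has depth $\Oh(\log w)$, and the terms $\sqrt j$ form a geometric series. So $T(j)=w^{\Oh(\sqrt j+\log^2w)}\cdot n^{\Oh(1)}$. The outermost call of {\bf Enumerate} has at most $n$ rounds, and the lemma follows.
\end{proof}

\subsection{Reducing the treewidth}

The last step follows the outline of \cite[Theorem 1.2]{GST}, with Lemma~\ref{enum} in place of the exponential-time dynamic programming used there.

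\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a solution of size at most $k$ exists, and let $S^*$ be the lightest solution. Then $|S^*|\leq k$, and $S^*$ is extremal for $(G,\emptyset,V(G))$. We maintain an instance $(G,\emptyset,R)$ for which $S^*$ is extremal. Let $m=(16d+8)(k+1)+1$, and let $t=\Oh(k)$ be a sufficiently large multiple of $m$. As long as Proposition~\ref{grid} returns a $3t$-wall of $G$, we perform the following three steps.

\smallskip\noindent\emph{Step 1: find a $t$-wall whose disk $\Delta$ satisfies $\tw(G\cap\Delta)=\Oh(t)$.} Start with any $t$-subwall and apply Proposition~\ref{grid} to $G\cap\Delta$. If it returns a $3t$-wall, take two of its $t$-subwalls with disjoint disks. The set $\mathbb S\setminus\Delta$ lies in one face of the $3t$-wall, so one of the two disks is contained in $\Delta$. It has fewer vertices than $\Delta$, and we repeat with it.

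\smallskip\noindent\emph{Step 2: remove candidates.} Let $P$ be the set of nodes of $\Gamma_G$ outside the interior of $\Delta$, and let $Q$ be the set of nodes on or inside layer $m+2$ of the wall. Let $\omega$ be $1$ on the nodes of layers $2,\dots,m+1$, and $0$ elsewhere. Call {\bf List\_Cycles} with $\delta=d$ and $j=k+1$. Here $\pi=s=0$, so we get at most $m$ marked cycles of cost $\Oh(1)$.

For each usable cycle, let $\Sigma_1\subseteq\Delta$ be its side containing $Q$. The derived instance $I_1$ has $|B_1|\leq\beta$ for a constant $\beta$. Since $A_1\setminus X\subseteq\Sigma_1$, we have $\tw(G_1)=\Oh(t)$. Call ${\bf Enumerate}(I_1,j^*)$ with $j^*=2k+j_0+4\beta^2$ and a sufficiently large $w=\Oh(k)$. Protect the vertices of $X$ and of the returned sets. After all cycles are processed, remove the unprotected vertices of $Q$ from $R$.

One of the cycles is insulated from $S^*\cup\{o\}$. For it, the set $S^*\cap R_1$ is extremal by Lemma~\ref{derived}. It is $j^*$-relevant because $k+\beta\sqrt{j^*}\leq j^*$. So all of $S^*\cap Q$ is protected, and $S^*$ remains extremal by (E3). Now $|R\cap Q|=\Oh(mj^*)=\Oh(k^2)$, where the hidden constant does not depend on $t$.

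\smallskip\noindent\emph{Step 3: remove edges.} Layer $m+2$ encloses $\Omega((t-2m-2)^2)$ $t_0$-subwalls with disjoint disks. We choose $t$ so that their number exceeds $|R\cap Q|$. Then one of these disks avoids $R$, and Corollary~\ref{irrel} gives a proper spanning subgraph $G'\equiv_RG$. We replace $G$ by $G'$. Again $S^*$ remains extremal by (E3).

\smallskip Each repetition deletes an edge, so after at most $3n$ repetitions we have $\tw(G)=\Oh(k)$. We then call {\bf Enumerate} on $(G,\emptyset,R)$ with parameter $j^*$, and its output contains $S^*$. Using~\cite{GKMW}, we test each returned set of size at most $k$ on the original graph. We output one that is a solution, and report that none exists if all tests fail. There are $\Oh(kn)$ outermost calls to {\bf Enumerate}, all with $j^*,w=\Oh(k)$. By Lemma~\ref{enum}, the total time is $k^{\Oh(\sqrt k+\log^2k)}\cdot n^{\Oh(1)}=2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$.
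\end{proof}

\section{Discussion}\label{disc}

\subsection{The running time}

The factor $\log k$ in the exponent has three sources: guessing feet in Lemma~\ref{chain}, the loss in each step of Lemma~\ref{region}, and the length of the signatures. We do not know whether $2^{\Oh_h(\sqrt k)}\cdot n^{\Oh(1)}$ is possible. Our analysis also does not match the polynomial factors of~\cite{GST}, so for very small $k$ their quadratic algorithm has the better bound.

The proof applies unchanged when only a prescribed set $R$ of vertices may be deleted. One starts from $(G,\emptyset,R)$ and takes for $S^*$ the lightest solution contained in $R$.

\subsection{Open problems}

The algorithms of \cite{GST} extend to graphs of bounded Euler genus. Our proof uses the sphere in Proposition~\ref{minsep} and in the construction of chords, and we have not extended it.

\medskip\noindent{\bf Question 1.} Is \textsc{$\cF$-TM-Deletion} solvable in $2^{o(k)}\cdot n^{\Oh(1)}$ time on graphs of bounded Euler genus, or on graphs that exclude a fixed minor?

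\medskip Our reduction of the candidates takes subexponential time and leaves $2^{\Oh_h(\sqrt k\log k)}$ of them. It therefore says nothing about polynomial kernels.

\medskip\noindent{\bf Question 2.} Does \textsc{$\cF$-TM-Deletion} have a polynomial kernel on planar graphs for every $\cF$?

\end{document}
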